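\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{mathptmx,amsmath,amssymb,mathtools}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ddc}{dd^c}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf 1}

\numberwithin{equation}{section}
\title[Local maximality and Monge--Amp\`ere mass]{Local-to-global maximality for plurisubharmonic functions under a bound on Monge--Amp\`ere mass}
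\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that an arbitrary plurisubharmonic function on a domain in $\bC^n$ is maximal if and only if it is locally maximal and can be approximated from above, on each relatively compact open set, by locally bounded plurisubharmonic functions with bounded Monge--Amp\`ere masses. Consequently, B\l ocki's question on the locality of maximality has an affirmative answer, with no restriction on the singularities, for all functions of logarithmic growth and for local potentials of closed positive $(1,1)$-currents on compact K\"ahler manifolds. It also suffices that the singularities be analytic outside a compact set. The proof sweeps Monge--Amp\`ere mass out of small balls and uses a strictly plurisubharmonic function to bound the number of steps. We also obtain locality, and a criterion in terms of multiplier ideals, for singularities of H\"older type.
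\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
A function $u\in\PSH(\Omega)$ is called maximal when no plurisubharmonic function lying below $u$ off a compact set can exceed $u$ inside that set. Bedford and Taylor \cite{BT76,BT82} showed that a locally bounded $u$ has this property exactly when $(\ddc u)^n=0$, an equation that can be tested on small balls. B\l ocki asked whether maximality can be tested on small balls for every plurisubharmonic function on a domain in $\bC^n$; see \cite{B09} and \cite[Question~3]{DGZ}.

The answer is affirmative in the domain of definition of the Monge--Amp\`ere operator, where the same equation characterizes maximality \cite{C04,B04,B06}. For $n\geq2$, this class excludes functions as simple as $\log|z_1|$.

Do and Hiep \cite{DH1} recently gave an affirmative answer for functions with analytic singularities, that is, functions locally of the form $c\log|f|+O(1)$ with $f$ a holomorphic tuple. Their proof uses analytic spread and normalized blow-ups. In dimension two they also allow a remainder controlled by a function in Cegrell's class \cite{DH2}. Dieu and Thao \cite{DT} studied the question on complex manifolds, where some hypothesis on the manifold is needed even for smooth functions.

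Maximal functions can also be described by approximation. Sadullaev \cite{S81} and Cegrell \cite{C09} characterized them as limits from above of functions whose Monge--Amp\`ere measures tend to zero. This does not give locality, because approximations chosen on different balls need not fit together. The truncations $\max\{u,-j\}$ are globally defined, but their measures need not tend to zero when $u$ is maximal \cite{B09}.

We show that, for a locally maximal function, it is enough that the measures remain \emph{bounded}. Throughout the paper, $\Omega$ is a complex manifold of dimension $n\geq2$ carrying a smooth strictly plurisubharmonic function $\rho$. Examples are open subsets of $\bC^n$ or of a Stein manifold. An \emph{upper approximation} of $u$ on an open set $D$ is a sequence $(u_j)$ with
\begin{equation}\label{eq:upper}
 u_j\in\PSH(D)\cap L^\infty_\loc(D),\qquad u_j\geq u,\qquad u_j\to u\quad\text{in }L^1_\loc(D).
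\end{equation}
The sequence need not be monotone.

\begin{theorem}\label{thm:main}
A function $u\in\PSH(\Omega)$ is maximal on $\Omega$ if and only if it is locally maximal and, on every open set $D\Subset\Omega$, it has an upper approximation $(u_j)$ such that
\begin{equation}\label{eq:mass}
 \sup_j\int_D(\ddc u_j)^n<\infty.
\end{equation}
\end{theorem}

Nothing is assumed here about the pole set or the form of the singularities. The bound \eqref{eq:mass} often holds for reasons unrelated to maximality, for instance by Stokes' theorem on a compact manifold. In the next statement, $\langle\ddc u\rangle^{n-1}$ is the non-pluripolar product, recalled in Section~2.

\begin{corollary}\label{cor:classes}
Let $u\in\PSH(\Omega)$ be locally maximal. Each of the following conditions implies that $u$ is maximal on $\Omega$.
\begin{enumerate}
\item[(a)] The measures $(\ddc\max\{u,-j\})^n$, $j\geq1$, have locally bounded mass.
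\item[(b)] Every point has a neighborhood that can be identified with an open subset of a compact K\"ahler manifold $X$ in such a way that $u=\varphi+O(1)$ there, where $\varphi$ is quasi-plurisubharmonic on $X$.
\item[(c)] Outside some compact subset of $\Omega$, the current $\langle\ddc u\rangle^{n-1}$ has locally finite mass and $u$ is locally integrable with respect to it. This holds in particular if $u$ has analytic singularities outside a compact set.
\end{enumerate}
In particular, let $u\in\PSH(\bC^n)$ satisfy $u(z)\leq C\log(2+|z|)$ for some $C$. Then $u$ is maximal on an open subset of $\bC^n$ if and only if it is locally maximal there.
\end{corollary}

Condition (b) holds for the local potentials of every closed positive $(1,1)$-current on a compact K\"ahler manifold. Such functions may have a dense pole set, and their singularities need not be determined by multiplier ideals. Condition (a) holds in the domain of definition of the Monge--Amp\`ere operator. Condition (c) contains the main theorem of \cite{DH1}, and it allows arbitrary singularities on any compact set.

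The main step is the following way of removing mass from an approximation.

\begin{proposition}\label{prop:sweep}
Let $u\in\PSH(\Omega)$ be locally maximal and let $K\subset\Omega$ be compact. There are a compact set $L\subset\Omega$ and a constant $C$ with the following property. For every upper approximation $(u_j)$ of $u$ on $\Omega$ and every integer $N\geq1$, there is an upper approximation $(w_j)$ of $u$ on $\Omega$ such that $w_j=u_j$ outside $L$ and
\begin{equation}\label{eq:sweep}
 \int_K(\ddc w_j)^n\leq\frac CN\int_L(\ddc u_j)^n\qquad\text{for every }j.
\end{equation}
\end{proposition}

To prove it, we cover $K$ by finitely many balls on which $u$ is maximal, and we sweep the measure $(\ddc u_j)^n$ out of one ball at a time. Local maximality guarantees that a fixed number of sweeps leaves the limit of the sequence unchanged. A sweep can return mass to a ball that was emptied earlier. However, it preserves the total mass, and it raises the moment $\int\rho\,(\ddc u_j)^n$ by a fixed multiple of the mass removed from the inner part of the ball. The total increase of the moment is controlled by the total mass. Hence, among the first $N$ steps, there is one at which little mass remains on $K$.

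The sweeping operator is Poincar\'e's balayage, in the form used by Bedford--Taylor \cite{BT82} and Sadullaev \cite{S81}. The necessity part of Theorem~\ref{thm:main} is Sadullaev's. The monotonicity of plurisubharmonic moments is familiar from Cegrell's construction of the Monge--Amp\`ere operator \cite{C04}. The mass bound in Corollary~\ref{cor:classes}(c) follows the treatment of truncations by Andersson--B\l ocki--Wulcan \cite{ABW} and Andersson--Witt Nystr\"om--Wulcan \cite{AWW}. What we add is the lower bound \eqref{eq:gain} for the increase of the moment, and its use to make the number of sweeps independent of $j$.

We do not answer B\l ocki's question for all plurisubharmonic functions. Theorem~\ref{thm:main} identifies the only possible obstruction: if $u$ is locally maximal but not maximal, then there is $D\Subset\Omega$ on which the masses of \emph{every} upper approximation tend to infinity.

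Our last result treats a class for which no mass bound is available in advance. We say that $u$ has \emph{singularities of H\"older type} if, for every $z\in\Omega$ and $\varepsilon>0$, there is a function $\varphi$ near $z$ such that $e^\varphi$ is H\"older continuous and
\begin{equation}\label{eq:holder}
 (1+\varepsilon)\varphi-C\leq u\leq\varphi+C\quad\text{near }z
\end{equation}
for some constant $C$. This class is modeled on the tame weights of \cite{BFJ} and the asymptotically analytic singularities of \cite{R13}. It contains all functions with analytic singularities and all plurisubharmonic $u$ for which $e^u$ is locally H\"older continuous. One example, near the origin of $\bC^2$, is
\[
 \log|z_2|-(1-|z_1|^2)(-\log|z_2|)^{1/2},
\]
whose Monge--Amp\`ere measure has infinite mass off $\{z_2=0\}$, as in Kiselman's example \cite{K84}.

For such functions the set $E=\{u=-\infty\}$ is closed, and $u$ is locally bounded on $\Omega\setminus E$. Write $\cI(ku)$ for the multiplier ideal sheaf of $ku$, and $\mm_z$ for the maximal ideal at $z$.

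\begin{theorem}\label{thm:holder}
If $u\in\PSH(\Omega)$ has singularities of H\"older type, the following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is maximal on $\Omega$.
\item[(ii)] $u$ is locally maximal on $\Omega$.
\item[(iii)] $(\ddc u)^n=0$ on $\Omega\setminus E$ and, for every $z\in E$ and $\varepsilon\in(0,1)$,
\[
 \cI(ku)_z:\mm_z^\infty\ \subset\ \cI\bigl((1-\varepsilon)ku\bigr)_z\qquad\text{for all large }k.
\]
\end{enumerate}
\end{theorem}

The inclusion in (iii) takes the place of the condition on analytic spread in \cite[Corollary~1.3]{DH1}.

\section{Preliminaries and auxiliary results}
We normalize $\ddc=\frac i\pi\partial\bar\partial$. Elements of $\PSH(\Omega)$ are not identically $-\infty$ on any component. An inequality between two such functions that holds almost everywhere holds everywhere. The existence of $\rho$ implies that $\Omega$ has no compact component and that every compact analytic subset of $\Omega$ is finite. Every open subset of $\Omega$ satisfies the same standing assumption as $\Omega$.

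\begin{definition}
A function $u\in\PSH(\Omega)$ is maximal on $\Omega$ if every $v\in\PSH(\Omega)$ with $v\leq u$ outside a compact subset of $\Omega$ satisfies $v\leq u$ on $\Omega$. It is locally maximal if $\Omega$ is covered by open sets on which $u$ is maximal.
\end{definition}

If $u$ is maximal on $\Omega$, it is maximal on each open set $U\subset\Omega$. Indeed, for a competitor $v$ on $U$, the function $\max\{u,v\}$ extends by $u$ to a competitor on $\Omega$.

We use three facts from Bedford--Taylor theory \cite{BT76,BT82,BT87}, all concerning locally bounded plurisubharmonic functions. First, the products defined inductively by $\ddc a\wedge R=\ddc(aR)$ are closed, positive, symmetric and multilinear. Second, a locally bounded maximal function $a$ satisfies $(\ddc a)^n=0$. Third, for $1\leq p\leq n$,
\begin{equation}\label{eq:fine}
 \ind_{\{a>b\}}(\ddc\max\{a,b\})^p=\ind_{\{a>b\}}(\ddc a)^p.
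\end{equation}

For arbitrary $u\in\PSH(\Omega)$, it follows from \eqref{eq:fine} that the currents $\ind_{\{u>-j\}}(\ddc\max\{u,-j\})^p$ increase with $j$. On an open set where their masses are locally bounded, the limit is denoted by $\langle\ddc u\rangle^p$. It is closed \cite[Theorem~1.8]{BEGZ}, and
\begin{equation}\label{eq:np}
 \ind_{\{u>-j\}}\langle\ddc u\rangle^p=\ind_{\{u>-j\}}(\ddc\max\{u,-j\})^p.
\end{equation}
If $u$ has analytic singularities, then $\langle\ddc u\rangle^p$ and $u\langle\ddc u\rangle^p$ have locally finite mass for $p\leq n-1$; see \cite{AW} and \cite[Section~1]{ABW}.

The first lemma describes how mass moves when a function is raised on a compact set.

\begin{lemma}\label{lem:moment}
Let $a\leq b$ be locally bounded plurisubharmonic functions on $\Omega$ that agree outside a compact set $L$. Then
\[
 \int_L(\ddc a)^n=\int_L(\ddc b)^n,\qquad
 \int_L\psi\,(\ddc a)^n\leq\int_L\psi\,(\ddc b)^n
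\]
for every smooth plurisubharmonic function $\psi$ on $\Omega$.
\end{lemma}
\begin{proof}
Put $R=\sum_{p=0}^{n-1}(\ddc a)^p\wedge(\ddc b)^{n-1-p}$. Then
\[
 (\ddc b)^n-(\ddc a)^n=\ddc\bigl((b-a)R\bigr).
\]
The current $(b-a)R$ is positive and supported in $L$, so this identity can be paired with any smooth function $\psi$. We obtain
\[
 \int_L\psi\,\bigl((\ddc b)^n-(\ddc a)^n\bigr)=\int(b-a)\,\ddc\psi\wedge R.
\]
The right-hand side vanishes for $\psi=1$ and is nonnegative when $\psi$ is plurisubharmonic.
\end{proof}

We need the comparison principle in the following form.

\begin{lemma}\label{lem:compare}
Let $D\subset\Omega$ be an open set on which $\rho<0$. Let $v,w\in\PSH(D)$, with $w$ locally bounded and $v\leq w$ outside a compact set $K\subset D$. Then, for $\varepsilon>0$,
\[
 \varepsilon^n\int_{\{w<v+\varepsilon\rho\}}(\ddc\rho)^n\leq\int_K(\ddc w)^n.
\]
\end{lemma}
\begin{proof}
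The function $b=\max\{v,w\}+\varepsilon\rho$ is locally bounded and plurisubharmonic, and $(\ddc b)^n\geq\varepsilon^n(\ddc\rho)^n$. Since $\rho<0$, the set $A=\{b>w\}$ equals $\{w<v+\varepsilon\rho\}$ and is contained in $K$. Thus $g=\max\{b,w\}$ agrees with $w$ outside $K$. By \eqref{eq:fine} and Lemma~\ref{lem:moment},
\[
 \int_A(\ddc b)^n=\int_A(\ddc g)^n\leq\int_K(\ddc g)^n=\int_K(\ddc w)^n.\qedhere
\]
\end{proof}

On a relatively compact open set we can always arrange $\rho<0$ by subtracting a constant. Lemma~\ref{lem:compare} therefore shows that a locally bounded $w\in\PSH(\Omega)$ with $(\ddc w)^n=0$ is maximal on $\Omega$.

We next define the sweeping operator. For an open set $G\Subset\Omega$ and a locally bounded $w\in\PSH(\Omega)$, set
\[
 \cF=\{v\in\PSH(\Omega):v\leq w\text{ on }\Omega\setminus\overline G\},
 \qquad S_Gw=\Bigl(\sup_{v\in\cF}v\Bigr)^*,
\]
where the star denotes upper semicontinuous regularization. Part (2) of the next lemma is the only place where the proof of Proposition~\ref{prop:sweep} uses local maximality.

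\begin{lemma}\label{lem:balayage}
Let $G\Subset\Omega$ be open.
\begin{enumerate}
\item The function $S_Gw$ is locally bounded and plurisubharmonic on $\Omega$. It satisfies $S_Gw\geq w$ on $\Omega$, $S_Gw=w$ outside $\overline G$, and $(\ddc S_Gw)^n=0$ on $G$.
\item Suppose that $u\in\PSH(\Omega)$ is maximal on a neighborhood of $\overline G$. If $(w_j)$ is an upper approximation of $u$ on $\Omega$, then so is $(S_Gw_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose an open set $G'$ with $G\Subset G'\Subset\Omega$. The maximum principle gives
\begin{equation}\label{eq:maxprinciple}
 v\leq\max_{\partial G'}w\quad\text{on }G',\qquad v\in\cF.
\end{equation}
Since $w\in\cF$, the function $S_Gw$ is plurisubharmonic, locally bounded, and at least $w$. On the open set $\Omega\setminus\overline G$ the supremum equals $w$, so regularization does not change it there. In particular $S_Gw\in\cF$.

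If $v\in\PSH(G)$ satisfies $v\leq S_Gw$ outside a compact subset of $G$, then $\max\{v,S_Gw\}$ extends by $S_Gw$ to a member of $\cF$. Hence $v\leq S_Gw$. Thus $S_Gw$ is maximal on $G$, and its Monge--Amp\`ere measure vanishes there. This proves (1).

For (2), the sequence $(w_j)$ is locally uniformly bounded above because it converges in $L^1_\loc$. By \eqref{eq:maxprinciple}, the same is true of $(S_Gw_j)$. Also $S_Gw_j\geq w_j\geq u$. The sequence $(S_Gw_j)$ is therefore relatively compact in $L^1_\loc(\Omega)$. Any cluster point is a plurisubharmonic function $w\geq u$ that equals $u$ outside $\overline G$. Maximality of $u$ near $\overline G$ forces $w=u$. Hence $S_Gw_j\to u$ in $L^1_\loc(\Omega)$.
\end{proof}

Mass bounds survive bounded perturbations, provided that they are known in every degree. We write $\beta=\ddc|z|^2$ in $\bC^n$.

\begin{lemma}\label{lem:perturb}
Let $a_j,b_j$ be locally bounded plurisubharmonic functions on an open set $U\subset\bC^n$, with $|a_j-b_j|\leq M$ for all $j$. Suppose that, for each $0\leq d\leq n$, the measures $(\ddc b_j)^d\wedge\beta^{n-d}$ have locally bounded mass. Then the measures $(\ddc a_j)^n$ have locally bounded mass.
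\end{lemma}
\begin{proof}
For $p+q\leq n$, put
\[
 \mu_j^{p,q}=(\ddc a_j)^p\wedge(\ddc b_j)^q\wedge\beta^{n-p-q}.
\]
We prove by induction on $d=p+q$ that these measures have locally bounded mass. The case $d=0$ is clear. Let $\chi\geq0$ be a test function on $U$, and choose $C$ with $-C\beta\leq\ddc\chi\leq C\beta$. For $p\geq1$ and $p+q=d$,
\begin{align*}
 \int\chi\,\mu_j^{p,q}-\int\chi\,\mu_j^{p-1,q+1}
 &=\int(a_j-b_j)\,\ddc\chi\wedge(\ddc a_j)^{p-1}\wedge(\ddc b_j)^q\wedge\beta^{n-d}\\
 &\leq CM\int_{\operatorname{supp}\chi}\mu_j^{p-1,q}.
\end{align*}
The last term is bounded by the induction hypothesis. After $p$ such steps we reach $\int\chi\,\mu_j^{0,d}$, which is bounded by assumption.
\end{proof}

The remaining facts are used only for Theorem~\ref{thm:holder}. For real $k>0$, the sheaf $\cI(kv)$ consists of the holomorphic germs $g$ such that $|g|^2e^{-2kv}$ is locally integrable. It is coherent \cite{N90}. For every point $z$ there are finitely many germs $g_1,\ldots,g_m\in\cI(kv)_z$ such that
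\begin{equation}\label{eq:demailly}
 kv\leq\max_l\log|g_l|+O(1)\quad\text{near }z.
\end{equation}
This is Demailly's approximation theorem \cite[Proposition~3.1]{D92}, together with the fact that the weighted Bergman kernel is locally comparable to a finite partial sum of its defining series \cite[proof of Theorem~4.2]{DK}.

The next lemma adapts the argument showing that exponentially H\"older weights are tame \cite[Section~5]{BFJ}.

\begin{lemma}\label{lem:holder}
Suppose that $u$ has singularities of H\"older type, and let $z\in\Omega$ and $\varepsilon\in(0,1)$. There are a neighborhood $U$ of $z$ and a number $k_0$ such that, for all $k\geq k_0$, $y\in U$ and $g\in\cI(ku)_y$,
\[
 \log|g|\leq(1-\varepsilon)ku+O(1)\quad\text{near }y.
\]
\end{lemma}
\begin{proof}
Choose a coordinate neighborhood $U$ on which \eqref{eq:holder} holds, $\varphi$ is bounded above, and $e^\varphi$ is H\"older continuous with exponent $\alpha$ and constant $A$. By the upper bound in \eqref{eq:holder}, $|g|^2e^{-2k\varphi}$ is integrable on some ball $B(y,2r)\subset U$.

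For $x\in B(y,r)$ with $\varphi(x)>-\infty$, put $s=\delta e^{\varphi(x)/\alpha}$. Here $\delta>0$ is independent of $x$ and so small that $s\leq r$ and $A\delta^\alpha\leq1$. Then $e^\varphi\leq2e^{\varphi(x)}$ on $B(x,s)$. The mean value inequality gives
\[
 |g(x)|^2\leq C_1s^{-2n}\int_{B(x,s)}|g|^2\leq C_2\,e^{2(k-n/\alpha)\varphi(x)},
\]
with constants independent of $x$. For $k>n/\alpha$, this estimate extends by continuity to the nowhere dense set $\{\varphi=-\infty\}$. The lower bound in \eqref{eq:holder} now yields
\[
 \log|g|\leq\frac{k-n/\alpha}{1+\varepsilon}\,u+O(1)\quad\text{near }y.
\]
For large $k$, the coefficient is at least $(1-\varepsilon)k$. Since $u$ is locally bounded above, the lemma follows.
\end{proof}

\section{Proofs of the main results}

We begin with the sweeping estimate. Theorem~\ref{thm:main} then follows from Lemma~\ref{lem:compare}, by letting $j\to\infty$ first and $N\to\infty$ afterwards.

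\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
We may assume that $K$ is nonempty. Cover $K$ by coordinate balls $B_1,\ldots,B_m\Subset\Omega$ such that $u$ is maximal on a neighborhood of each $\overline{B_i}$. Choose nonnegative functions $\chi_i\in C_c^\infty(B_i)$ with $\sum_i\chi_i\geq1$ on $K$. Since $\rho$ is strictly plurisubharmonic, there is $\eta>0$ such that each $\rho+\eta\chi_i$ is plurisubharmonic on $\Omega$. Set
\[
 L=\bigcup_{i=1}^m\overline{B_i},\qquad S_i=S_{B_i},\qquad
 C=\frac m\eta\Bigl(\max_L\rho-\min_L\rho\Bigr).
\]

For a locally bounded $w\in\PSH(\Omega)$, define its mass and its moment by
\[
 M(w)=\int_L(\ddc w)^n,\qquad I(w)=\int_L\rho\,(\ddc w)^n.
\]
By Lemma~\ref{lem:balayage}(1), we can apply Lemma~\ref{lem:moment} to $a=w$ and $b=S_iw$. It gives $M(S_iw)=M(w)$ and, with $\psi=\rho+\eta\chi_i$,
\[
 I(w)+\eta\int\chi_i\,(\ddc w)^n\leq I(S_iw)+\eta\int\chi_i\,(\ddc S_iw)^n.
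\]
The last integral vanishes, because $\chi_i$ is supported in $B_i$. Hence
\begin{equation}\label{eq:gain}
 I(S_iw)-I(w)\geq\eta\int\chi_i\,(\ddc w)^n.
\end{equation}
Let $i(w)$ be an index for which the right-hand side is largest. Since $\sum_i\chi_i\geq1$ on $K$,
\begin{equation}\label{eq:greedy}
 I(S_{i(w)}w)-I(w)\geq\frac\eta m\int_K(\ddc w)^n.
\end{equation}

For each $j$, define recursively
\[
 w_j^0=u_j,\qquad w_j^{s+1}=S_{i(w_j^s)}w_j^s.
\]
All these functions agree with $u_j$ outside $L$ and have mass $M(u_j)$. Their moments therefore lie between $M(u_j)\min_L\rho$ and $M(u_j)\max_L\rho$. Adding the inequalities \eqref{eq:greedy} for $s=0,\ldots,N-1$, we obtain
\[
 \sum_{s=0}^{N-1}\int_K(\ddc w_j^s)^n
 \leq\frac m\eta\bigl(I(w_j^N)-I(w_j^0)\bigr)\leq C\,M(u_j).
\]
Choose $s(j)<N$ corresponding to the smallest term of the sum, and put $w_j=w_j^{s(j)}$. Then \eqref{eq:sweep} holds.

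It remains to check that $(w_j)$ is an upper approximation, although the balls used depend on $j$. For each fixed word $(i_1,\ldots,i_s)$ with $0\leq s<N$, Lemma~\ref{lem:balayage}(2) shows that
\[
 \bigl(S_{i_s}\cdots S_{i_1}u_j\bigr)_{j\geq1}
\]
is an upper approximation of $u$. There are only finitely many such words, and for every $j$ the function $w_j$ is the $j$th term of one of these sequences. Hence $w_j\geq u$ and $w_j\to u$ in $L^1_\loc(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $u$ is maximal. Then it is locally maximal. For $D\Subset\Omega$, Lemma~\ref{lem:balayage} shows that the functions $S_D\max\{u,-j\}$ form an upper approximation whose Monge--Amp\`ere measures vanish on $D$.

Conversely, suppose that $u$ is locally maximal and satisfies the mass condition. Let $v\in\PSH(\Omega)$ satisfy $v\leq u$ outside a compact set $K$. Choose an open set $D$ with $K\subset D\Subset\Omega$, and subtract a constant from $\rho$ so that $\rho<0$ on $D$. Let $(u_j)$ be an upper approximation on $D$ whose masses are at most $M$.

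Fix $\varepsilon>0$ and $N\geq1$. Proposition~\ref{prop:sweep}, applied on $D$, gives an upper approximation $(w_j)$ with
\[
 \int_K(\ddc w_j)^n\leq\frac{CM}N,
\]
where $C$ does not depend on $N$. On $D\setminus K$ we have $v\leq u\leq w_j$. By Lemma~\ref{lem:compare},
\[
 \varepsilon^n\int_{D\cap\{w_j<v+\varepsilon\rho\}}(\ddc\rho)^n\leq\frac{CM}N.
\]
A subsequence of $(w_j)$ converges to $u$ almost everywhere. At a point of convergence where $u<v+\varepsilon\rho$, the inequality $w_j<v+\varepsilon\rho$ holds for all large indices of this subsequence. Fatou's lemma gives
\[
 \varepsilon^n\int_{D\cap\{u<v+\varepsilon\rho\}}(\ddc\rho)^n\leq\frac{CM}N.
\]
The left-hand side is independent of $N$, so it is zero. Since $(\ddc\rho)^n$ is a positive volume form, $v+\varepsilon\rho\leq u$ almost everywhere on $D$, and hence everywhere on $D$. Letting $\varepsilon\downarrow0$ proves that $v\leq u$.
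\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
The functions $u_j=\max\{u,-j\}$ form an upper approximation of $u$ on $\Omega$. Under (a), they satisfy \eqref{eq:mass} on every $D\Subset\Omega$, and Theorem~\ref{thm:main} applies. We show that each of (b) and (c) implies (a).

Assume (b). Choose a K\"ahler form $\omega$ on $X$ with $\omega+\ddc\varphi\geq0$. The bounded functions $\varphi_j=\max\{\varphi,-j\}$ also satisfy $\omega+\ddc\varphi_j\geq0$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
 \int_X(\omega+\ddc\varphi_j)^d\wedge\omega^{n-d}=\int_X\omega^n,\qquad0\leq d\leq n.
\end{equation}
On a small coordinate ball $U$ about the given point, we have $\omega=\ddc g$ with $g$ smooth and bounded, and $\omega\geq c\beta$ for some $c>0$. The functions $b_j=\varphi_j+g$ are plurisubharmonic on $U$, and $|u_j-b_j|$ is bounded independently of $j$. By \eqref{eq:stokes}, the hypotheses of Lemma~\ref{lem:perturb} hold with $a_j=u_j$. This proves (a).

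Assume (c). Let $K_0$ be the exceptional compact set, and write $R=\langle\ddc u\rangle^{n-1}$ on $\Omega\setminus K_0$. Given a compact set $K$, choose $\chi\in C_c^\infty(\Omega)$ with $\chi\geq0$ and $\chi=1$ near $K\cup K_0$. The function $u_j+j$ vanishes outside $\{u>-j\}$. Hence \eqref{eq:np} gives
\[
 \int\chi\,(\ddc u_j)^n=\int(u_j+j)\,\ddc\chi\wedge(\ddc u_j)^{n-1}
 =\int(u_j+j)\,\ddc\chi\wedge R.
\]
The form $d^c\chi$ has compact support in $\Omega\setminus K_0$, where $R$ is closed. Therefore $\int\ddc\chi\wedge R=0$, and
\[
 \int_K(\ddc u_j)^n\leq\int u_j\,\ddc\chi\wedge R.
\]
Since $|u_j|\leq|u|$ and $u$ is locally integrable with respect to $R$, the right-hand side is bounded. This proves (a). The assertion about analytic singularities follows from the fact recalled after \eqref{eq:np}.

Finally, suppose that $u\in\PSH(\bC^n)$ satisfies $u\leq C\log(2+|z|)$, with $C>0$. The function $u-\frac C2\log(1+|z|^2)$ is bounded above, and so it extends to a quasi-plurisubharmonic function on $\bP^n$. Thus (b) holds on every open subset of $\bC^n$.
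\end{proof}

The last step of the following proof, multiplication of the competitor by a constant greater than one, is taken from Rashkovskii--Sigurdsson \cite[Lemma~4.1]{RS}. It is also used in \cite{DH1}.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
The implication (i)$\Rightarrow$(ii) is clear.

Assume (ii). Since $u$ is locally bounded off $E$, we have $(\ddc u)^n=0$ there. Fix $z\in E$ and $\varepsilon\in(0,1)$, and take $U$ and $k_0$ from Lemma~\ref{lem:holder}. Let $k\geq k_0$, and let $g$ be a nonzero germ in $\cI(ku)_z:\mm_z^\infty$. Choose a coordinate ball $B\subset U$ centered at $z$ on which $u$ is maximal, $g$ is defined, and $g\in\cI(ku)_y$ for all $y\neq z$.

By Lemma~\ref{lem:holder} and compactness, there is a constant $C$ such that
\[
 \frac{\log|g|-C}{(1-\varepsilon)k}\leq u
\]
near the boundary of a smaller concentric ball. The left-hand side is plurisubharmonic, so maximality extends the inequality to the inside of that ball. Thus $|g|^2e^{-2(1-\varepsilon)ku}$ is essentially bounded near $z$. This proves (iii).

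Assume (iii). Let $v\in\PSH(\Omega)$ satisfy $v\leq u$ outside a compact set $K$. Replacing $v$ by $\max\{u,v\}$, we may suppose that $v\geq u$, with equality outside $K$. Choose an open set $D$ with $K\subset D\Subset\Omega$, and subtract the same constant from $u$ and $v$ so that $v<0$ on $D$.

The coherent sheaf $\cI(kv)/\cI(ku)$ is supported in $K$. Its support is a compact analytic set, hence finite. By the Nullstellensatz,
\[
 \cI(kv)_z\subset\cI(ku)_z:\mm_z^\infty\qquad\text{for every }z\text{ and }k.
\]
Fix $\varepsilon\in(0,1)$ and $z\in K\cap E$, and take $k$ large. By (iii), the germs $g_l$ in \eqref{eq:demailly} belong to $\cI((1-\varepsilon)ku)_z$. Applying Lemma~\ref{lem:holder} with $(1-\varepsilon)k$ in place of $k$, we obtain
\[
 v\leq(1-\varepsilon)^2u+O(1)\quad\text{near }z.
\]
Since $u(x)\to-\infty$ as $x\to z$, it follows that $\lambda v\leq u$ on a smaller neighborhood of $z$, where $\lambda=(1-\varepsilon)^{-3}$.

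On $D\setminus K$ we also have $\lambda v\leq v=u$. Hence $D\cap\{\lambda v>u\}$ is contained in a compact subset of $D\setminus E$. By Lemma~\ref{lem:compare}, the locally bounded function $u$ is maximal on $D\setminus E$. Therefore $\lambda v\leq u$ there, and so on all of $D$. Letting $\varepsilon\downarrow0$ gives $v\leq u$, which proves (i).
\end{proof}

\end{document}
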